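\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\sh}{\sharp}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\sm}{\setminus}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rz}{\mathcal{R}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Sharp quantitative Talenti inequality\\ for integrable sources, with a dimensional constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

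\begin{document}
\maketitle

\begin{abstract}
Talenti's theorem compares the solution $u$ of $-\Delta u=f$ in an open set $\Om$ of finite measure with the solution $v$ of the symmetrized Dirichlet problem. We prove a quantitative version that holds for every non-negative $f\in L^1(\Om)$, with a computable constant depending only on the dimension. It bounds the mean of $v-u^\sh$ on each centered ball by an explicit joint asymmetry of $\Om$ and $f$. When $\Om$ is a ball and the deficit is small, the reverse bound holds too. As a consequence, in dimension $n\ge2$ the $L^\infty$ deficit controls the squared $L^1$ distance of the data from symmetric data, with no further assumption on $f$. We also characterize the sources for which the $L^1$ deficit controls this squared distance.
\end{abstract}

\section{Introduction}

Let $n\ge1$, let $\Om\subset\R^n$ be an open set of finite positive measure, and let $B_R$ be the centered ball with $|B_R|=|\Om|$. Given a non-negative $f\in L^1(\Om)$ with mean value $\bar f>0$ and Schwarz rearrangement $f^\sh$, we consider the problems
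\begin{equation}\label{eq:problems}
\begin{cases}-\Delta u=f&\text{in }\Om,\\ u=0&\text{on }\partial\Om,\end{cases}
\qquad\qquad
\begin{cases}-\Delta v=f^\sh&\text{in }B_R,\\ v=0&\text{on }\partial B_R\end{cases}
\end{equation}
(see Section~\ref{ss:talenti} for their meaning when $f$ is unbounded). Talenti \cite{T76} proved that $u^\sh\le v$, and hence that
\begin{equation}\label{eq:Lp}
\|u\|_p\le\|v\|_p\qquad\text{for all }p\in[1,\infty].
\end{equation}
By a theorem of Alvino, Lions and Trombetti \cite{ALT86}, equality forces $(\Om,f)$ to be a translate of $(B_R,f^\sh)$. The stability problem asks how far from such a translate the data can be when \eqref{eq:Lp} is almost an equality. For the domain, the usual measure of this distance is the Fraenkel asymmetry $\alpha(\Om)=\inf_z|\Om\Delta B_R(z)|/|\Om|$.

The following results are known.
\begin{enumerate}
\item For $f\equiv1$, Kim \cite{K21} bounded the deficit from below by $\alpha(\Om)^{2+p}$ if $p<\infty$ and by $\alpha(\Om)^3$ if $p=\infty$. For $f\in L^2$ and $p=\infty$, Amato, Barbato, Masiello and Paoli \cite{ABMP} obtained the remainder $c\,(\alpha(\Om)^3+\inf_z\|f-f^\sh(\cdot-z)\|_1^\theta)$, where $\theta=\theta(n)$ and $c$ depends on $n$, $|\Om|$ and $f^\sh$.
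\item Acampora and Lamboley \cite{AL} reached the sharp exponent when $\Om=B_1$ and $f=\chi_E$. They proved that $\|v\|_p-\|u\|_p\ge c(p,|E|,n)\,|E\Delta E^\sh|^2$ for all $p\in[1,\infty]$.
\item The strongest result so far is that of Acampora, Lamboley and Mazari-Fouquer \cite{ALM}. For \emph{bounded} $f$ and a class of convex functions $j$ containing the powers, they show that
\begin{equation}\label{eq:ALM}
\int_{B_R}j(v)-\int_\Om j(u)\ge c\Big(\alpha(\Om)^2+\inf_z\mathscr A(f,z)^2\Big),
\end{equation}
with $\alpha(\Om)$ in place of $\alpha(\Om)^2$ if $n=1$. Here $\mu(t)=|\{f>t\}|$ and
\[
\mathscr A(f,z)^2=\int_0^\infty\mu(t)^{\frac2n-1}\,\big|\{f>t\}\Delta\{f^\sh(\cdot-z)>t\}\big|^2\,dt .
\]
The constant is not explicit, and it depends on $\|f\|_\infty$ as well as on $n$, $j$, $|\Om|$ and $\|f\|_1$. The authors ask for an explicit constant and conjecture that their exponents are sharp for every $f^\sh$. They also show that quadratic stability in the $L^1$ distance can fail for unbounded $f$ when $n\in\{2,3\}$ and $p<\infty$.
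\end{enumerate}

Our aim is an inequality with no restriction on $f$, whose constant depends on $n$ alone, and whose remainder has the true size of the deficit. We extend all functions by zero and identify sets with their characteristic functions. For a non-negative $g\in L^1(\R^n)$, the \emph{excess of inertia} about a point $z$ is
\[
\I(g,z)=\int_{\R^n}\big(g(z+x)-g^\sh(x)\big)\min\{|x|,2R\}^2\,dx\ \ge0 .
\]
We call $z$ a \emph{median} of a set if each hyperplane $\{x_i=z_i\}$ divides the set into two parts of equal measure. Every set of finite measure has a median.

\begin{thm}\label{thm:Lp}
There is a computable constant $c_n>0$, depending only on $n$, with the following property. If $\Om$ and $f$ are as above and $z$ is a median of $\Om$, then for every $p\in[1,\infty)$
\[
\int_{B_R}\big(v^p-(u^\sh)^p\big)\ \ge\ c_n\Big(\fint_{B_R}v^{p-1}\Big)\Big(\I(f,z)+\bar f\,\I(\Om,z)\Big).
\]
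More generally, for every convex non-decreasing $j:[0,\infty)\to\R$ with $j(0)=0$,
\begin{equation}\label{eq:j}
\int_{B_R}\big(j(v)-j(u^\sh)\big)\ \ge\ c_n\Big(\fint_{B_R}\frac{j(v)}{v}\Big)\Big(\I(f,z)+\bar f\,\I(\Om,z)\Big).
\end{equation}
\end{thm}

\begin{rem}\label{rem:compare}
Write $\om_n=|B_1|$. Lemma~\ref{lem:bathtub} gives
\begin{equation}\label{eq:IvsA}
\I(f,z)\ge\frac{\mathscr A(f,z)^2}{16n\,\om_n^{2/n}},\qquad \I(\Om,z)\ge\frac{R^2|\Om|}{16n}\,\alpha(\Om)^2 .
\end{equation}
Since $v\ge\bar f\,(R^2-|x|^2)/(2n)$, we recover \eqref{eq:ALM} with a computable constant that does not involve $\|f\|_\infty$, and with a single center for $f$ and $\Om$. (For $n=1$ the term linear in $\alpha(\Om)$ is contained in \eqref{eq:L1}.) The bounds \eqref{eq:IvsA} cannot be reversed. If $f$ is the characteristic function of a ball from which a piece of small volume $d$ has been moved a fixed distance away, then $\I$ is of order $d$ while $\mathscr A^2$ is of order $d^2$.
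\end{rem}

For large $p$ the deficit is sensitive to small scales, which $\I$ hardly sees. Our second result takes all scales into account. Set
\[
D(s)=\fint_{B_s}(v-u^\sh)\quad\text{for }0<s\le R,\qquad D(0)=\|v-u^\sh\|_\infty .
\]
The function $v-u^\sh$ is radially non-increasing, so $D(s)\uparrow D(0)$ as $s\downarrow0$, and $D(0)=\|v\|_\infty-\|u\|_\infty$ whenever $v$ is bounded. For $g$ as above, define
\[
\delta_r(g,y)=\int_{B_r}g^\sh-\int_{B_r(y)}g\ \ge0,\qquad
\A_s(g,y)=\frac1{n\om_n}\int_0^{2R}\frac{r\,\delta_r(g,y)}{\max\{r,s\}^n}\,dr .
\]
At $s=R$ we have $\A_R=\I/(2n|B_R|)$. At $s=0$, the quantity $\A_0(g,y)$ is the amount by which the truncated Newtonian potential of $g$ at $y$ falls short of that of $g^\sh$ at the origin. The \emph{asymmetry of $(\Om,f)$ at scale $s$} is
\[
A(s)=\inf_{y\in\R^n}\Big\{\A_s(f,y)+\bar f\,\A_s(\Om,y)\Big\}.
\]

\begin{thm}\label{thm:main}
There are computable constants $c_n,C_n>0$, depending only on $n$, such that for all $\Om$ and $f$ as above and all $s\in[0,R]$
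\begin{equation}\label{eq:main}
D(s)\ge c_n\,A(s).
\end{equation}
If $\Om$ is a ball, then conversely
\begin{equation}\label{eq:reverse}
\min\{D(s),\,\bar fR^2\}\le C_n\,A(s).
\end{equation}
\end{thm}

\begin{rem}
Let $p\in[1,\infty)$ and let $s(t)$ be the radius of the ball $\{x\in B_R: v^{p-1}>t\}$. The integral $\int_{B_R}(v^p-(u^\sh)^p)$ lies between $1$ and $p$ times
\[
\int_{B_R}v^{p-1}(v-u^\sh)=\int_0^\infty|B_{s(t)}|\,D(s(t))\,dt .
\]
It is therefore at least $c_n\int_0^\infty|B_{s(t)}|A(s(t))\,dt$. If $\Om$ is a ball and $D(0)\le\bar fR^2$, it is also at most $pC_n$ times the last integral. In that regime Theorem~\ref{thm:main} determines every $L^p$ deficit up to constants.

The bound \eqref{eq:reverse} cannot hold for general domains, because removing from $\Om$ a closed null set of positive capacity changes $D$ and leaves $A$ unchanged. We do not determine the best value of $c_n$.
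\end{rem}

In terms of $L^1$ distances, the two theorems give the following.

\begin{cor}\label{cor:L1}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For all $\Om$ and $f$ as above,
\[
\|v-u^\sh\|_\infty\ge c_n\,\frac{\|f\|_1}{R^{n-2}}\,\inf_{y\in\R^n}\left\{\left(\frac{|\Om\Delta B_R(y)|}{|\Om|}\right)^2+\left(\frac{\|f-f^\sh(\cdot-y)\|_1}{\|f\|_1}\right)^2\right\}.
\]
\item[(ii)] Fix $R$ and $f^\sh$. Let $c(f^\sh)$ be the largest constant such that
\[
\|v\|_1-\|u\|_1\ge c(f^\sh)\inf_{y\in\R^n}\|f-f^\sh(\cdot-y)\|_1^2
\]
for all pairs $(\Om,f)$ with rearrangement $(B_R,f^\sh)$. Then
\[
\frac{c_n}{N}\le c(f^\sh)\le\frac{C_n}{N},\qquad\text{where } N=\int_{\{\mu>0\}}\mu(t)^{1-\frac2n}\,dt\in(0,\infty].
\]
In particular $c(f^\sh)>0$ if and only if $f^\sh\in L^\infty$ when $n=2$, and if and only if $f^\sh$ lies in the Lorentz space $L^{n/(n-2),1}$ when $n\ge3$.
\end{enumerate}
\end{cor}

Part (i) is the inequality of \cite{ABMP} with both exponents lowered to $2$, a dimensional constant, and $f$ merely integrable. It also shows that the failure of quadratic stability found in \cite{ALM} does not occur at $p=\infty$.

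\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:L1}(ii) from Theorem~\ref{thm:Lp}]
The layer cake formula and the Cauchy--Schwarz inequality give $\|f-f^\sh(\cdot-z)\|_1^2\le N\mathscr A(f,z)^2$. Combine this with \eqref{eq:IvsA} and the case $p=1$ of Theorem~\ref{thm:Lp}.
\end{proof}

\subsection*{Outline of the paper}
Section~\ref{s:tools} collects the tools and proves the upper bounds, namely \eqref{eq:reverse} and the remaining half of Corollary~\ref{cor:L1}(ii). There we also show that, for $n\ge2$, the exponent $2$ is sharp for every $f^\sh$, as conjectured in \cite{ALM}.

Section~\ref{s:Lp} proves Theorem~\ref{thm:Lp}. As in \cite{ALM}, we use Chebyshev's inequality to reduce to $p=1$, and then work with the torsion function. The main task is to estimate each level set of $f$ with a constant that does not depend on its volume. We need a strong form of the quantitative Saint-Venant inequality, which we prove directly.

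Section~\ref{s:main} proves \eqref{eq:main} for $s>0$. The mean value inequality shows that the Talenti deficit dominates a Riesz deficit, whose kernel is a superposition of truncated quadratic kernels. Section~\ref{s:infty} treats $p=\infty$.

No constant is obtained by compactness or by contradiction. Each one can be written down as an elementary expression in $n$ and $\om_n$, and this is what we mean by \emph{computable}.

\section{Tools and first results}\label{s:tools}

All our statements are scale invariant, so \emph{from now on $R=1$}. The letters $c$ and $C$ denote positive computable constants that depend only on $n$ and may change from line to line.

\subsection{Symmetrization and Talenti's inequality}\label{ss:talenti}

For a set $E$ of finite measure, $E^\sh=B_{r_E}$ is the centered ball of the same measure. For $g\ge0$ we put $g^\sh=\int_0^\infty\chi_{\{g>t\}^\sh}\,dt$. If $g_1,g_2,K\ge0$ and $K$ is radially non-increasing, the Hardy--Littlewood and Riesz inequalities \cite[Theorems 3.4 and 3.7]{LL} state that
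\[
\int g_1g_2\le\int g_1^\sh g_2^\sh,\qquad \int g_1\,(K*g_2)\le\int g_1^\sh\,(K*g_2^\sh).
\]
In particular the \emph{Riesz deficit}
\[
\Rz_K(E,F)=\int_{F^\sh}K*\chi_{E^\sh}-\int_FK*\chi_E
\]
is non-negative. It is also linear in $K$.

For bounded $f\ge0$, let $G_\Om f\in H^1_0(\Om)$ be the weak solution of the first problem in \eqref{eq:problems}. For non-negative $f\in L^1(\Om)$, let $G_\Om f$ be the increasing limit of $G_\Om\min\{f,k\}$ as $k\to\infty$. We set $u=G_\Om f$ and $v=G_{B_1}f^\sh$. By symmetry of $G_\Om$, we have $\int_Fu=\int f\,G_\Om\chi_F$ for every measurable $F\subset\Om$.

\begin{thm}[Talenti]\label{thm:talenti}
The function $v-u^\sh$ is non-negative and radially non-increasing in $B_1$.
\end{thm}

For bounded $f$ this is contained in the proof of \cite[Theorem 1]{T76}; see also \cite[Section 1.1]{ALM}. The general case follows by monotone approximation.

For measurable $E,F\subset\Om$, define
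\[
\D(E,F)=\int_{F^\sh}G_{B_1}\chi_{E^\sh}-\int_FG_\Om\chi_E=\D(F,E).
\]
The layer cake formula gives
\begin{equation}\label{eq:layer}
\int_{F^\sh}v-\int_Fu=\int_0^\infty\D(\{f>t\},F)\,dt .
\end{equation}
We will use the kernels
\[
K_\lambda(x)=(\lambda^2-|x|^2)_+,\qquad H_L=\frac1{2\om_n}\int_0^LK_\lambda\,\frac{d\lambda}{\lambda^{n+1}} .
\]
As a function of $r=|x|$, the kernel $H_L$ vanishes for $r\ge L$ and satisfies
\begin{equation}\label{eq:H'}
-H_L'(r)=\frac{r^{1-n}}{n\om_n}\Big(1-\frac{r^n}{L^n}\Big)_+ .
\end{equation}

\begin{lemma}\label{lem:D}
For measurable $E,F\subset\Om$ and $0<L\le1-r_F$,
\begin{align}
\D(E,F)&\ge\frac{|F|}{|\Om|}\,\D(E,\Om)\ge0,\label{eq:mono}\\
\D(E,F)&\ge\Rz_{H_L}(E,F).\label{eq:riesz}
\end{align}
Inequality \eqref{eq:mono} also holds when $r_F=1$.
\end{lemma}

\begin{proof}
Take $f=\chi_E$. Then $\D(E,F)\ge\int_{F^\sh}(v-u^\sh)$, and \eqref{eq:mono} follows from Theorem~\ref{thm:talenti}.

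Next, the zero extension of $u$ satisfies $-\Delta u\le\chi_E$ in $\R^n$. To see this, test the equation with $\varphi\min\{u/\eps,1\}$, where $0\le\varphi\in C_c^\infty(\R^n)$, and let $\eps\to0$. By \eqref{eq:H'}, $-\Delta H_L$ is the Dirac mass at the origin minus $\eta_L=\chi_{B_L}/|B_L|$. Hence
\[
u\le\eta_L*u+H_L*\chi_E\quad\text{a.e. in }\R^n,\qquad
v=\eta_L*v+H_L*\chi_{E^\sh}\quad\text{in }B_{1-L}\supset F^\sh .
\]
Integrate the first relation over $F$ and the second over $F^\sh$. The Riesz and Talenti inequalities give $\int_F\eta_L*u\le\int_{F^\sh}\eta_L*v$, and \eqref{eq:riesz} follows.
\end{proof}

\subsection{Truncated moments}

For a set $E$ we have $\delta_r(E,z)=|B_r(z)\sm E|$ if $r\le r_E$, and $\delta_r(E,z)=|E\sm B_r(z)|$ if $r\ge r_E$. For a function, $\delta_r(g,z)=\int_0^\infty\delta_r(\{g>t\},z)\,dt$. If $Q$ is bounded, Lipschitz and non-increasing on $[0,\infty)$, Fubini's theorem gives
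\begin{equation}\label{eq:Q}
\int_{E^\sh}Q(|x|)\,dx-\int_EQ(|x-z|)\,dx=\int_0^\infty|Q'(r)|\,\delta_r(E,z)\,dr .
\end{equation}
For $\ell>0$ we set
\[
I_\ell(E,z)=\int_0^\ell2r\,\delta_r(E,z)\,dr=\int_E\min\{|x-z|,\ell\}^2\,dx-\int_{E^\sh}\min\{|x|,\ell\}^2\,dx .
\]
Thus $\I(f,z)=\int_0^\infty I_2(\{f>t\},z)\,dt$. When $\ell\ge r_E$ we also have
\begin{equation}\label{eq:Iabs}
I_\ell(E,z)=\int_{E\Delta B_{r_E}(z)}\big|\min\{|x-z|,\ell\}^2-r_E^2\big|\,dx .
\end{equation}
The first lemma is a standard quantitative bathtub principle; compare \cite{Lemou}.

\begin{lemma}\label{lem:bathtub}
If $a=r_E>0$, then $\displaystyle I_a(E,z)\ge\frac{a^2}{16n|E|}\,|E\Delta B_a(z)|^2$ for all $z$.
\end{lemma}

\begin{proof}
Let $d=|B_a(z)\sm E|=\frac12|E\Delta B_a(z)|$. If $a\big(1-\frac d{2n|E|}\big)\le r\le a$, then $r\ge a/2$ and $\delta_r(E,z)\ge d-|B_a\sm B_r|\ge d/2$. Integrate $2r\,\delta_r(E,z)$ over this interval.
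\end{proof}

The next lemma shows that a median is a good center at all scales simultaneously.

\begin{lemma}\label{lem:median}
Let $E,F$ have finite positive measure, and let $y,z\in\R^n$ and $\ell>0$. Then
\begin{equation}\label{eq:triangle}
I_\ell(E,y)\le2I_\ell(E,z)+2|E|\min\{|y-z|,\ell\}^2 .
\end{equation}
If $y$ is a median of $F$ and $\ell\ge2r_F$, then
\begin{equation}\label{eq:median}
|F|\min\{|y-z|,\ell\}^2\le8n^3I_\ell(F,z),
\end{equation}
and consequently
\begin{equation}\label{eq:recenter}
|F|\,I_\ell(E,y)+|E|\,I_\ell(F,y)\le34n^3\big(|F|\,I_\ell(E,z)+|E|\,I_\ell(F,z)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $y'=2z-y$, so that $\frac12(|x-y|^2+|x-y'|^2)=|x-z|^2+|y-z|^2$. The function $t\mapsto\min\{t,\ell^2\}$ is concave and subadditive on $[0,\infty)$. Hence the right-hand side of \eqref{eq:triangle} is at least $I_\ell(E,y)+I_\ell(E,y')$, and $I_\ell(E,y')\ge0$.

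For \eqref{eq:median}, let $s=r_F$ and choose $i$ such that $d=|y_i-z_i|\ge|y-z|/\sqrt n$. Half of $F$ lies in a half-space $\Pi$ at distance $d$ from $z$. The volume of the cap $\Pi\cap B_r(z)$ is a convex function of $d\in[0,r]$. With Bernoulli's inequality, this gives
\[
|\Pi\cap B_r(z)|\le\tfrac12|B_r|\,(1-d/r)_+\le\tfrac12\om_n(r-d/n)_+^n .
\]
Put $e=\min\{d,\ell\}/(2n)$, so that $s+e\le\ell$. For $s\le r\le s+e$ we obtain
\[
\delta_r(F,z)\ge\tfrac12|F|-\tfrac12\om_n(s-e)_+^n\ge\tfrac12|F|\min\{1,e/s\}.
\]
Therefore $I_\ell(F,z)\ge\frac12|F|\min\{1,e/s\}(2se+e^2)\ge\frac12|F|e^2$, which implies \eqref{eq:median}.

Finally, \eqref{eq:recenter} follows from \eqref{eq:median} and from \eqref{eq:triangle} applied to $E$ and to $F$.
\end{proof}

The idea of bounding a Riesz deficit from below by means of a quadratic kernel is taken from Yan and Yao \cite{YY}. To handle unbounded sets, we combine it with the projection $P_\ell$ of $\R^n$ onto $\overline{B_\ell}$.

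\begin{lemma}\label{lem:quad}
If $y$ is a median of $F$ and $\ell\ge\max\{r_E,2r_F\}$, then
\[
\Rz_{K_{2\ell}}(E,F)\ge\frac1{34n^3}\big(|F|\,I_\ell(E,y)+|E|\,I_\ell(F,y)\big).
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=\int_0^{|x|}\min\{r,\ell\}\,dr$ be Huber's function, so that $\na\psi=P_\ell$. The map $z\mapsto\int_F(\psi(x-z)-\psi(x))\,dx$ is $C^1$. By dominated convergence it is asymptotic to $\ell|F||z|$ at infinity. It therefore has a minimum point $z$, and there $\int_FP_\ell(x-z)\,dx=0$.

Since $\min\{|x-x'|,2\ell\}\ge|P_\ell(x-z)-P_\ell(x'-z)|$, expanding the square gives
\[
\int_E\int_F\min\{|x-x'|,2\ell\}^2\,dx'dx\ge|F|\int_E\min\{|x-z|,\ell\}^2\,dx+|E|\int_F\min\{|x-z|,\ell\}^2\,dx .
\]
For the sets $E^\sh,F^\sh\subset B_\ell$ and the center $0$, this is an equality. Subtracting, we get $\Rz_{K_{2\ell}}(E,F)\ge|F|I_\ell(E,z)+|E|I_\ell(F,z)$. Now apply \eqref{eq:recenter}.
\end{proof}

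\subsection{The case of the ball}

Let $w_0=(1-|x|^2)_+/(2n)$ be the torsion function of $B_1$. When $\Om=B_1$,
\begin{equation}\label{eq:ballid}
\|v\|_1-\|u\|_1=\int(f^\sh-f)\,w_0=\frac{\I(f,0)}{2n},
\end{equation}
so the remainder in Theorem~\ref{thm:Lp} is exact for $p=1$, up to the constant.

\begin{proof}[Proof of \eqref{eq:reverse}]
Let $\Om=B_1$. Since $A(s)\le A(0)$, it is enough to treat $s>0$. Fix $y$ and let $M=\A_s(f,y)+\bar f\A_s(B_1,y)$. We have $\A_s\ge\A_1=\I/(2n\om_n)$, and $0$ is a median of $B_1$. So \eqref{eq:median} and \eqref{eq:triangle} give
\begin{equation}\label{eq:M}
\|f\|_1\min\{|y|,2\}^2+\I(f,0)\le CM .
\end{equation}
If $|y|\ge1/4$, then $\bar f\le CM$. If $s\ge1/4$, then $D(s)\le4^nD(1)\le CM$ by \eqref{eq:ballid}.

Assume now that $|y|<1/4$ and $s<1/4$. Let
\[
\Gamma_s(r)=\frac1{n\om_n}\int_r^2\frac{\rho\,d\rho}{\max\{\rho,s\}^n}.
\]
Then $-\Delta\Gamma_s(|x|)=\chi_{B_s}/|B_s|$ in $B_2$, and $\Gamma_s=\Gamma_0$ on $[s,2]$. By Kelvin reflection,
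\[
G_{B_1}\Big(\frac{\chi_{B_s(y)}}{|B_s|}\Big)(x)=\Gamma_s(|x-y|)-h_y(x),\qquad h_y(x)=\Gamma_0\Big(\sqrt{1-2x\cdot y+|x|^2|y|^2}\Big).
\]
Taylor's formula gives $h_y(x)\le\Gamma_0(1)+x\cdot y/(n\om_n)+C|y|^2$ in $B_1$. Using \eqref{eq:Q}, we find
\[
D(s)\le\fint_{B_s}v-\fint_{B_s(y)}u=\A_s(f,y)+\int f\,\big(h_y-\Gamma_0(1)\big)\le M+\frac1{n\om_n}\int f\,x\cdot y+C\|f\|_1|y|^2 .
\]
Expanding the square in $\int f|x-y|^2\ge\int f^\sh|x|^2$ gives $2\int f\,x\cdot y\le\I(f,0)+\|f\|_1|y|^2$. Hence $D(s)\le CM$ by \eqref{eq:M}. It remains to take the infimum over $y$.
\end{proof}

\begin{rem}
The relaxed problem of \cite[Theorem 1.2]{AL} can be treated in the same way. Let $0\le V\le1$ on $B_1$, let $B_a$ have volume $\int V$, and put $v_a=G_{B_1}\chi_{B_a}$. Then $v_a-(G_{B_1}V)^\sh$ is radially non-increasing, and its integral is $\frac1{2n}\int(V-\chi_{B_a})|x|^2$. The proof of Lemma~\ref{lem:bathtub}, together with the argument of Section~\ref{ss:concl}, gives for every $j$ as in Theorem~\ref{thm:Lp}
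\[
\int_{B_1}j(v_a)-\int_{B_1}j(G_{B_1}V)\ge\frac{a^{2-n}}{32n^2\om_n}\Big(\fint_{B_1}\frac{j(v_a)}{v_a}\Big)\|V-\chi_{B_a}\|_1^2 .
\]
\end{rem}

\subsection{Sharpness of the exponent}

Let $n\ge2$, fix $f^\sh$ on $B_1$, and let $r_t$ be the radius of $\{f^\sh>t\}$.

\begin{prop}\label{prop:sharp}
Let $\theta:[0,1]\to[0,\frac14]$ be Lipschitz and non-increasing, with $r|\theta'(r)|\le\frac12$. Then there is a pair $(\Om,f)$ with rearrangement $(B_1,f^\sh)$, and with $\Om=B_1$ if $\theta(1)=0$, such that
\begin{gather*}
\|v\|_1-\|u\|_1\le C\int_0^\infty r_t^n\big(\theta(1)^2+r_t^2\,\theta(r_t)^2\big)\,dt,\qquad\alpha(\Om)\ge c\,\theta(1),\\
\big|\{f>t\}\Delta B_{r_t}(z)\big|\ge c\,r_t^n\,\theta(r_t)\qquad\text{for all }t>0,\ z\in\R^n .
\end{gather*}
\end{prop}

\begin{proof}
Let $M_\vartheta=\diag(e^\vartheta,e^{-\vartheta},1,\dots,1)$ and $E_r=M_{\theta(r)}B_r$. The semi-axes $re^{\pm\theta(r)}$ increase with $r$, so these ellipsoids are nested. Take $\Om=E_1$ and $f=\int_0^\infty\chi_{E_{r_t}}\,dt$.

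Write $\theta_1=\theta(1)$ and $\beta(\vartheta)=n-2+2\cosh2\vartheta$, which is the trace of $M_\vartheta^2$. For $|\vartheta|\le\frac14$ we have $n\le\beta(\vartheta)\le n+C\vartheta^2$. The torsion function of $\Om$ is $(1-|M_{-\theta_1}x|^2)/(2\beta(\theta_1))$, and therefore
\[
\frac{\D(E_r,\Om)}{|B_r|}=\frac1{2n}\Big(1-\frac{nr^2}{n+2}\Big)-\frac1{2\beta(\theta_1)}\Big(1-\frac{\beta(\theta(r)-\theta_1)\,r^2}{n+2}\Big)\le C\big(\theta_1^2+r^2\theta(r)^2\big).
\]
The upper bound now follows from \eqref{eq:layer}.

The sets $E_r$ and $B_r$ are convex and centrally symmetric, so the Brunn--Minkowski inequality gives $|E_r\cap B_r(z)|\le|E_r\cap B_r|$. In the cone $\{x_1^2\ge\frac45|x|^2\}$, the ellipsoid $E_r$ extends at least to the radius $r(1+c\,\theta(r))$. Hence $|E_r\Delta B_r(z)|\ge|E_r\Delta B_r|\ge c\,r^n\theta(r)$, which proves both lower bounds.
\end{proof}

Choose $\theta\equiv\eps$. Then the $L^1$ deficit is $O(\eps^2)$, while $\alpha(\Om)$, $\inf_z\mathscr A(f,z)$ and $\inf_z\|f-f^\sh(\cdot-z)\|_1$ are all bounded below by a positive multiple of $\eps$. If $v$ is bounded, the deficit $\int(j(v)-j(u^\sh))$ is $O(\eps^2)$ as well, because $j$ is Lipschitz on the range of $v$. So for $n\ge2$ the exponent $2$ is sharp for every bounded $f^\sh$ and every $j$, as conjectured in \cite{ALM}. When $f^\sh$ is not constant, the choice $\theta(r)=\eps(1-r)$ gives the same conclusion for the two asymmetries of $f$, with $\Om=B_1$ fixed.

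\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:L1}(ii)]
Fix $\rho\in(0,1)$ and take $\theta(r)=\eps\max\{r,\rho\}^{-2}$ with $\eps=\rho^2/4$. Let
\[
N_\rho=\int_0^\infty r_t^n\max\{r_t,\rho\}^{-2}\,dt\in(0,\infty).
\]
By Proposition~\ref{prop:sharp}, $\|v\|_1-\|u\|_1\le C\eps^2N_\rho$, and $\|f-f^\sh(\cdot-z)\|_1\ge c\,\eps N_\rho$ for all $z$. Hence $c(f^\sh)\le C/N_\rho$. Finally, $N_\rho\uparrow\om_n^{2/n-1}N$ as $\rho\downarrow0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Lp}}\label{s:Lp}

Let $w=G_\Om1$ be the torsion function of $\Om$ and let $T(\Om)=\int w=\int|\na w|^2$. By Theorem~\ref{thm:talenti}, $0\le w\le1/(2n)$. We denote the Saint-Venant deficit by
\[
\tau=T(B_1)-T(\Om)=\D(\Om,\Om),\qquad\text{where } T(B_1)=\frac{\om_n}{n(n+2)} .
\]
For $E\subset\Om$, the symmetry of $\D$ and \eqref{eq:mono} give
\begin{equation}\label{eq:Dtau}
\D(E,\Om)=\int_{E^\sh}w_0-\int_Ew\ \ge\ \frac{|E|}{|\Om|}\,\tau .
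\end{equation}

\subsection{Step 1: the asymmetry of the domain}

\begin{prop}\label{prop:SV}
If $z$ is a median of $\Om$, then $I_2(\Om,z)\le C\tau$.
\end{prop}

For sets contained in a fixed ball, with the barycenter as center and a non-explicit constant, an estimate of this kind is due to Brasco, De Philippis and Velichkov \cite{BDV}. Guerra, Machado and Ramos \cite{GMR} obtained a computable constant in the weaker bound $\alpha(\Om)^2\le C\tau$.

We give a short proof based on the pointwise inequality $S\ge0$ below. That inequality goes back to Ahlfors and Beurling \cite{AB} in the plane, and to Gustafsson and Putinar \cite{GP} in higher dimension; see also \cite{Tk}. Without the term $\sigma$, inequality \eqref{eq:coulomb} is not new: it follows from the $L^2$ Ahlfors--Beurling inequality of Wang and Zhang \cite{WZ}. We need the extra term when $n=2$.

\begin{proof}
By \eqref{eq:recenter} with $E=F=\Om$, it suffices to show that $\inf_\zeta I_2(\Om,\zeta)\le C\tau$.

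\emph{The case $n=1$.} An interval of length $l$ has torsion $l^3/12$. Let $l$ be the length of a longest component of $\Om$ and $\zeta$ its midpoint. Then $T(\Om)\le l^2/6$, so $\tau\ge(2-l)/3$. On the other hand $I_2(\Om,\zeta)\le4(2-l)$. Note also that $\alpha(\Om)\le2-l\le3\tau$.

\emph{A supersolution for $n\ge2$.} Define
\[
X(x)=\frac1{n\om_n}\int_\Om\frac{y-x}{|y-x|^n}\,dy,\qquad\Phi(x)=\frac1{n^2\om_n}\int_\Om\frac{dy}{|y-x|^{n-2}},\qquad S=\Phi-|X|^2 .
\]
These functions are bounded on $\R^n$ and smooth in $\Om$. In $\Om$ we have $\divv X=-1$, $\Delta X=0$ and $-\Delta\Phi=\frac{n-2}n$. Since $|\na X|^2\ge(\divv X)^2/n$, it follows that
\[
-\Delta S=\frac{n-2}n+2|\na X|^2\ge1\qquad\text{in }\Om .
\]
Fix $x\in\R^n$. Put $\xi=X(x)$, $\zeta=x+n\xi$ and $\rho=n|\xi|$, and let
\[
\gamma(y)=\frac{|y-\zeta|^2-\rho^2}{n^2\om_n|y-x|^n}=\frac{|y-x|^2-2n\,\xi\cdot(y-x)}{n^2\om_n|y-x|^n}.
\]
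Then $\int_\Om\gamma=\Phi(x)-2|\xi|^2$. The point $x$ lies on the boundary of $B_\rho(\zeta)$. By Newton's theorem, the functions $X$ and $\Phi$ associated with this ball take the values $\xi$ and $|\xi|^2$ at $x$, so $\int_{B_\rho(\zeta)}\gamma=-|\xi|^2$. As $\gamma$ is negative exactly in $B_\rho(\zeta)$, we get
\begin{equation}\label{eq:S}
S(x)=\int_\Om\gamma-\int_{B_\rho(\zeta)}\gamma=\int_{\Om\Delta B_\rho(\zeta)}|\gamma|\ \ge0 .
\end{equation}

Let $\sigma=\inf_{\R^n}S\ge0$. The maximum principle, applied on an exhaustion of $\Om$ by smooth bounded open sets, gives $w\le S-\sigma$ in $\Om$. Moreover $T(\Om)=\int_\Om\na w\cdot X$, so $T(\Om)\le\int_\Om|X|^2$ by the Cauchy--Schwarz inequality. Integrating $w+|X|^2\le\Phi-\sigma$ over $\Om$, we obtain
\begin{equation}\label{eq:coulomb}
2T(\Om)\le\int_\Om\Phi-\om_n\sigma .
\end{equation}
For the unit ball, $\Phi=\frac{n-2}nw_0+\frac1{n^2}$ in $B_1$, and so $\int_{B_1}\Phi=2T(B_1)$. Therefore
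\begin{equation}\label{eq:tau}
2\tau\ge\frac1{n^2\om_n}\,\Rz_{|x|^{2-n}}(\Om,\Om)+\om_n\sigma .
\end{equation}

\emph{The case $n\ge3$.} The kernel $|x|^{2-n}-\frac{n-2}{2\cdot4^n}K_4$ is non-negative and radially non-increasing. Thus \eqref{eq:tau} gives $\tau\ge c\,\Rz_{K_4}(\Om,\Om)$, and we conclude by Lemma~\ref{lem:quad} with $\ell=2$.

\emph{The case $n=2$.} Now $\Phi\equiv\frac14$, so $\rho\le1$ by \eqref{eq:S}. Let $\phi(r)=\frac{r-\rho}{r+\rho}$, with $\phi\equiv1$ if $\rho=0$. Since $|y-x|\le|y-\zeta|+\rho$, we have $4\pi|\gamma(y)|\ge|\phi(|y-\zeta|)|$. By \eqref{eq:S} and \eqref{eq:Q},
\[
4\pi S(x)\ge\int_\Om\phi(|y-\zeta|)\,dy-\int_{B_\rho}\phi(|y|)\,dy=\int_0^\infty\phi'(r)\,\delta_r(\Om,\zeta)\,dr+\int_{B_1\sm B_\rho}\phi(|y|)\,dy .
\]
Both terms on the right are non-negative. If $\rho\ge\frac12$, then $\phi'\ge\frac19$ on $[0,2]$, and the first term is at least $I_2(\Om,\zeta)/36$. If $\rho<\frac12$, the second term is at least $\frac15|B_1\sm B_{3/4}|=\frac{7\pi}{80}$, while $I_2(\Om,\zeta)\le4\pi$. In both cases $4\pi S(x)\ge I_2(\Om,\zeta)/46$. Hence $\sigma\ge c\inf_\zeta I_2(\Om,\zeta)$, and \eqref{eq:tau} concludes the proof.
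\end{proof}

\subsection{Step 2: the torsion function is close to a paraboloid}

For the rest of this section we place the median $z$ at the origin, and we write
\[
I(E)=I_2(E,0),\qquad q(x)=\frac{1-\min\{|x|,2\}^2}{2n},\qquad h=w-q .
\]
Then $w_0=q_+$, $|h|\le2/n$ and $|\na q|\le2/n$. Proposition~\ref{prop:SV} and \eqref{eq:Iabs} give
\begin{equation}\label{eq:qsmall}
|\Om\sm B_2|+\int_{\Om\Delta B_1}|q|\le C\tau .
\end{equation}
The gradient bound in the next lemma is a truncated form of a computation used in \cite{ALM}.

\begin{lemma}\label{lem:h}
We have $\displaystyle\int_\Om\big(h^2+|\na h|^2\big)\le C\tau$ and $\|w-w_0\|_{L^1(\R^n)}\le C\sqrt\tau$.
\end{lemma}

\begin{proof}
Let $P=P_2$. Then $\divv P=n$ in $B_2$, and $0\le\divv P\le n$ elsewhere. Using $T(B_1)=n^{-2}\int_{B_1}|x|^2$, we compute
\[
\int_\Om\Big|\na w+\frac Pn\Big|^2=T(\Om)-\frac2n\int_\Om w\,\divv P+T(B_1)+\frac{I(\Om)}{n^2}\le\tau+2\int_{\Om\sm B_2}w+\frac{I(\Om)}{n^2}\le C\tau .
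\]
The field $\na h-(\na w+P/n)$ is bounded and vanishes in $B_2$. So $\int_\Om|\na h|^2\le C\tau$ by \eqref{eq:qsmall}.

The function $h^2-q^2=w(w-2q)$ belongs to $W^{1,1}(\R^n)$, and it vanishes together with its gradient a.e.\ outside $\Om$. Also $q=0$ on $\partial B_1$. Therefore
\[
\int_\Om\divv(h^2P)=\int_\Om\divv(q^2P)=\int(\chi_\Om-\chi_{B_1})\divv(q^2P)\le C\int_{\Om\Delta B_1}|q|\le C\tau .
\]
Expanding the left-hand side and using \eqref{eq:qsmall} on $\Om\sm B_2$, we get $\int_\Om h^2\le C\tau+C\int_\Om|h||\na h|$. Young's inequality then yields $\int_\Om h^2\le C\tau$.

Finally, $|w-w_0|\le|h|$ in $\Om$, $|w-w_0|=q$ in $B_1\sm\Om$, and $w=w_0=0$ elsewhere. Since $\tau\le C$, the $L^1$ bound follows.
\end{proof}

\subsection{Step 3: an estimate that is uniform in the volume}

\begin{prop}\label{prop:set}
For every measurable $E\subset\Om$ we have $I(E)\le C\,\D(E,\Om)$.
\end{prop}

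\begin{proof}
Let $a=r_E>0$ and $\D=\D(E,\Om)$.

\emph{Large sets: $a\ge\frac14$.} Let $t=(1-a^2)/(2n)$. By Theorem~\ref{thm:talenti},
\[
\D=\int(w_0-t)_+-\int_E(w-t)\ge\int_\Om(w-t)_+-\int_E(w-t)=\int_{E\Delta\{w>t\}}|w-t| .
\]
By \eqref{eq:Iabs}, $I(E)=2n\int_{E\Delta B_a}|q-t|$. We split this integral into three parts, using the set $Z=\{x\in\Om:|w-t|<|h|\}$.
\begin{itemize}
\item In $\Om\sm Z$, the number $q-t=(w-t)-h$ is zero or has the sign of $w-t$, and $|q-t|\le2|w-t|$. So the points of $(E\Delta B_a)\cap(\Om\sm Z)$ where $q\ne t$ belong to $E\Delta\{w>t\}$.
\item In $Z$ we have $|q-t|\le2|h|$.
\item In $(E\Delta B_a)\sm\Om=B_a\sm\Om$ we have $0\le q-t\le q$.
\end{itemize}
Together with \eqref{eq:qsmall}, this gives
\begin{equation}\label{eq:large}
\frac{I(E)}{2n}\le2\D+2\int_Z|h|+C\tau .
\end{equation}

We claim that $\int_Z|h|\le C\tau$. For $b\ge0$ let $\Psi(m,b)=b\max\{-b,\min\{m,b\}\}$, and set
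\[
\varphi=\Psi(w-t,|h|)-\Psi(-t,|h|).
\]
Then $\varphi\in H^1(\Om)$ and $0\le\varphi\le|h|w\le Cw$, so $\varphi\in H^1_0(\Om)$. The function $\Psi(w-t,|h|)$ equals $|h|(w-t)$ in $Z$ and $\pm h^2$ in $\Om\sm Z$, and similarly $\Psi(-t,|h|)=-|h|\min\{t,|h|\}$. Hence
\[
\varphi\le2h^2,\qquad\big|\na\varphi-\chi_Z|h|\na w\big|\le4|h||\na h|\qquad\text{a.e. in }\Om .
\]
Test $-\Delta w=1$ with $\varphi$. Since $|\na w|\le|\na h|+2/n$ and $h$ is bounded, Lemma~\ref{lem:h} gives
\[
\int_Z|h||\na w|^2\le2\int_\Om h^2+4\int_\Om|h||\na h||\na w|\le C\tau .
\]
As $|\na q|^2\le2|\na w|^2+2|\na h|^2$, it follows that $\int_Z|h||\na q|^2\le C\tau$.

Where $\frac18\le|x|<2$ we have $|\na q|\ge c$. Everywhere else $|q-t|\ge c$, because $\frac14\le a\le1$; at the points of $Z$ in that region we therefore have $|h|\ge c$, and so $|h|\le Ch^2$. The claim follows. Since $\tau\le4^n\D$ by \eqref{eq:Dtau}, inequality \eqref{eq:large} gives $I(E)\le C\D$.

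\emph{Small sets: $a<\frac14$.} Let $\eta=K_{1/2}/\int K_{1/2}$ and $\kappa=\frac1{2n}\int|x|^2\eta$. As in the proof of Lemma~\ref{lem:D}, $-\Delta w\le1$ in $\R^n$, so $w+|x|^2/(2n)$ is subharmonic. Therefore
\[
w\le\eta*w+\kappa=Q+k,\qquad\text{where } Q=\eta*w_0+\kappa,\quad k=\eta*(w-w_0).
\]
The function $Q$ is radially non-increasing and equals $w_0$ in $B_{1/2}$. By \eqref{eq:Q},
\begin{equation}\label{eq:small}
\D\ge\int_{B_a}Q-\int_EQ-\int_Ek\ge\frac{I_{1/2}(E,0)}{2n}-\int_Ek .
\end{equation}
For $r\ge\frac14$ the function $\delta_r(E,0)=|E\sm B_r|$ is non-increasing in $r$, which implies $I(E)\le21\,I_{1/2}(E,0)$.

It remains to estimate $\int_Ek$. The function $\eta*\chi_{B_a}$ is radially non-increasing, so the Hardy--Littlewood and Talenti inequalities give
\[
\int_{B_a}k=\int(\eta*\chi_{B_a})(w-w_0)\le0 .
\]
By Lemma~\ref{lem:h}, $|k|+|\na k|\le C\sqrt\tau$ in $\R^n$. Hence
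\[
\int_Ek\le\int(\chi_E-\chi_{B_a})\big(k-k(0)\big)\le C\sqrt\tau\int_{E\Delta B_a}\min\{|x|,2\}\,dx .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:Iabs} and Lemma~\ref{lem:bathtub}, the square of the last integral is at most
\[
|E\Delta B_a|\,\big(I(E)+a^2|E\Delta B_a|\big)\le(2+16n)\,|E|\,I(E).
\]
Finally $\tau|E|\le\om_n\D$ by \eqref{eq:Dtau}. So \eqref{eq:small} gives $I(E)\le C\D+C\sqrt{\D\,I(E)}$, and thus $I(E)\le C\D$.
\end{proof}

\subsection{Conclusion}\label{ss:concl}

Apply Proposition~\ref{prop:set} and \eqref{eq:Dtau} to $E=\{f>t\}$, and integrate in $t$. By \eqref{eq:layer} and Proposition~\ref{prop:SV},
\begin{equation}\label{eq:L1}
\int_{B_1}(v-u^\sh)\ge c\,\big(\I(f,z)+\bar f\,\tau\big)\ge c\,\big(\I(f,z)+\bar f\,\I(\Om,z)\big).
\end{equation}
If $j$ is convex and $j(0)=0$, then $j(t)/t$ is non-decreasing, so
\[
j(v)-j(u^\sh)\ge\frac{j(v)}v\,(v-u^\sh).
\]
Both factors on the right are non-negative and radially non-increasing. By Chebyshev's integral inequality, the mean of their product over $B_1$ is at least the product of their means. Together with \eqref{eq:L1}, this proves \eqref{eq:j} and Theorem~\ref{thm:Lp}.\qed

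\section{Proof of Theorem~\ref{thm:main} for $s>0$}\label{s:main}

Inequality \eqref{eq:main} will follow from an estimate for two sets, in which the center depends on only one of them.

\begin{prop}\label{prop:two}
Let $F\subset\Om$ be measurable with $s=r_F>0$, and let $y$ be a median of $F$. Then for every measurable $E\subset\Om$
\[
\D(E,F)\ge c\,|F|\,\A_s(E,y).
\]
\end{prop}

\begin{proof}[Proof of \eqref{eq:main} for $s>0$ from Proposition~\ref{prop:two}]
Choose $F\subset\Om$ with $|F|=|B_s|$ and $\int_Fu=\int_{B_s}u^\sh$, and let $y$ be a median of $F$. By \eqref{eq:mono} with the roles of the two sets exchanged, $\D(E,F)\ge\frac{|E|}{|\Om|}\D(\Om,F)$. Applying the proposition to $E$ and to $\Om$, we get
\[
\D(E,F)\ge c\,|F|\Big(\A_s(E,y)+\frac{|E|}{|\Om|}\,\A_s(\Om,y)\Big).
\]
Take $E=\{f>t\}$ and integrate in $t$. By \eqref{eq:layer}, this gives $D(s)\ge c\,(\A_s(f,y)+\bar f\A_s(\Om,y))$.
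\end{proof}

We now prove Proposition~\ref{prop:two}. Let $a=r_E>0$ and $\rho=\max\{a,s\}$, and abbreviate $\D=\D(E,F)$ and $\delta_r=\delta_r(E,y)$.

\subsection{Step 1: scales larger than both sets}

We claim that
\begin{equation}\label{eq:big}
|F|\int_0^2\frac{r\,\delta_r}{\max\{r,\rho\}^n}\,dr+\frac{|E|}{\rho^n}\,I_{2\rho}(F,y)\le C\D .
\end{equation}
Let $z$ be a median of $\Om$. By \eqref{eq:mono}, the symmetry of $\D$ and Proposition~\ref{prop:set}, we have $|F|I_2(E,z)+|E|I_2(F,z)\le C\D$. Since $2\ge2s$, inequality \eqref{eq:recenter} allows us to change the center:
\begin{equation}\label{eq:macro}
|F|\,I_2(E,y)+|E|\,I_2(F,y)\le C\D .
\end{equation}
This proves \eqref{eq:big} if $\rho\ge\frac1{16}$.

Suppose that $\rho<\frac1{16}$, and use \eqref{eq:riesz} with $L=\frac12$. In the integral defining $H_{1/2}$, every $\lambda$ contributes a non-negative Riesz deficit. Keeping only $\lambda=2\ell\in[4\rho,\frac12]$ and applying Lemma~\ref{lem:quad}, we find
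\[
\D\ge c\int_{2\rho}^{1/4}\big(|F|\,I_\ell(E,y)+|E|\,I_\ell(F,y)\big)\frac{d\ell}{\ell^{n+1}} .
\]
For $0<m\le\frac18$ we have $\int_m^{1/4}\ell^{-n-1}d\ell\ge m^{-n}/(2n)$. With $m=2\rho$, and since $I_\ell$ is non-decreasing in $\ell$, this bounds the second term of \eqref{eq:big}. With $m=\max\{r,2\rho\}$ and Fubini's theorem, it bounds the part $r\le\frac18$ of the first term. The part $r\ge\frac18$ is controlled by \eqref{eq:macro}. This proves \eqref{eq:big}.

\subsection{Step 2: holes of $E$ near $F$}

If $a\le16s$, then $\max\{r,\rho\}\le16\max\{r,s\}$, and the proposition follows from \eqref{eq:big}. Assume from now on that $a>16s$, so that $\rho=a$. Then \eqref{eq:big} controls the part $r\ge a/8$ of the integral defining $\A_s(E,y)$, and it also gives
\begin{equation}\label{eq:Fclose}
I_{2a}(F,y)\le C\D .
\end{equation}
It remains to show that
\begin{equation}\label{eq:holes}
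|F|\int_0^{a/8}\frac{r\,\delta_r}{\max\{r,s\}^n}\,dr\le C\D,\qquad\text{where now }\delta_r=|B_r(y)\sm E|\le\om_nr^n .
\end{equation}
Choose $b$ such that $|F\cap B_b(y)|=\frac12|F|$. Put $b'=0$ if $b\le2s$, and $b'=\min\{b,a/8\}$ otherwise.

\emph{The range $r\le b'$.} If $b'>0$, then $b'>2s$, and $\delta_r(F,y)=|F\sm B_r(y)|\ge\frac12|F|$ for $s\le r\le b'$. Hence $I_{2a}(F,y)\ge\frac38|F|b'^2$. The contribution of this range to the left-hand side of \eqref{eq:holes} is at most $\frac12\om_n|F|b'^2$, which is at most $C\D$ by \eqref{eq:Fclose}.

\emph{The range $b'<r\le a/8$.} If this range is not empty, then $b\le a/8$, and every $r$ in it satisfies
\[
r+b\le3\max\{r,s\},\qquad r+b\le a/4 .
\]
Use \eqref{eq:riesz} with $L=a/2$, which is allowed because $s<\frac1{16}$. Since $F^\sh+B_L\subset E^\sh$, we have $\int_{F^\sh}H_L*\chi_{E^\sh}=|F|\int H_L$. Therefore
\begin{align*}
\D\ge\Rz_{H_L}(E,F)&=\int_{\R^n\sm E}\int_FH_L(|x-x'|)\,dx'dx\\
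&\ge\frac{|F|}2\int_{\R^n\sm E}H_L(|x-y|+b)\,dx=\frac{|F|}2\int_0^\infty|H_L'(r+b)|\,|B_r(y)\sm E|\,dr .
\end{align*}
In our range $r+b\le L/2$, so \eqref{eq:H'} gives
\[
|H_L'(r+b)|\ge\frac{(r+b)^{1-n}}{2n\om_n}\ge c\,\frac r{\max\{r,s\}^n}.
\]
This proves \eqref{eq:holes}, and with it Proposition~\ref{prop:two}.\qed

\section{The case $p=\infty$}\label{s:infty}

\begin{proof}[Proof of \eqref{eq:main} for $s=0$]
We may assume that $D(0)<\infty$. Let $M_s(y)=\A_s(f,y)+\bar f\A_s(\Om,y)$. For $s>0$, dominated convergence shows that $M_s$ is continuous and tends to its supremum as $|y|\to\infty$. It therefore extends continuously to the compact space $\R^n\cup\{\infty\}$. As $s\downarrow0$, $M_s$ increases pointwise to $M_0$.

Let $c$ be the constant obtained in Section~\ref{s:main}. Since $D(s)\le D(0)$, the sets $\{M_s\le D(0)/c\}$ are non-empty. They are compact and nested, so they have a common point $y$. If this point is $\infty$, then every finite point is a common point as well. Thus $M_0(y)\le D(0)/c$ for some $y\in\R^n$, which completes the proof of Theorem~\ref{thm:main}.
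\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L1}(i)]
Let $E\subset\Om$ and $a=r_E\in(0,1]$. Since $n\ge2$, we have $a^2/|E|\ge1/\om_n$. By Lemma~\ref{lem:bathtub},
\[
\A_0(E,y)\ge\frac{I_a(E,y)}{2n|E|}\ge\frac{a^2}{32n^2}\,\frac{|E\Delta B_a(y)|^2}{|E|^2}\ge\frac1{32n^2\om_n}\,\frac{|E\Delta B_a(y)|^2}{|E|}.
\]
The choice $E=\Om$ gives the term involving the domain. For the source, let $d(t)=|\{f>t\}\Delta\{f^\sh(\cdot-y)>t\}|$. By the Cauchy--Schwarz inequality,
\[
\|f-f^\sh(\cdot-y)\|_1^2=\Big(\int_0^\infty d(t)\,dt\Big)^2\le\int_0^\infty\mu(t)\,dt\int_{\{\mu>0\}}\frac{d(t)^2}{\mu(t)}\,dt\le32n^2\om_n\,\|f\|_1\,\A_0(f,y).
\]
The result now follows from \eqref{eq:main} with $s=0$.
\end{proof}

\end{document}
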